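\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tK}[1]{{}^{#1}K}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[Th]{Definition}
\newtheorem{example}[Th]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Construction of the Stringy Product]
{An Elementary Construction of the Stringy Product on Twisted Orbifold K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Adem, Ruan and Zhang
that the $K$--theory of the inertia orbifold of a compact, almost complex
orbifold, twisted by a transgressed cocycle, carries an associative stringy
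product. We write the obstruction bundle as a sum of fixed spaces along a
path of unitary matrices, and express the product through a single Koszul
class. Associativity then comes down to counting eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

String theory on orbifolds has supplied topology with several unexpected
multiplications. The best known is the product of Chen and Ruan \cite{CR} on
the cohomology of the inertia orbifold $\wedge\X$ of an almost complex
orbifold $\X$. An older one is the Pontryagin product on $K_G(G)$ for a finite
group $G$, which can be twisted by a $3$--cocycle of $G$ (see \cite{DW},
\cite{DPR}). Adem, Ruan and Zhang \cite{ARZ} found a construction in twisted
$K$--theory which extends both. Our purpose is to give an elementary proof of
their theorem.

\begin{Th}\label{main}
Let $\X$ be a compact, almost complex orbifold, and let $\tau=\theta(\phi)$ be
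the inverse transgression of a $U(1)$--valued $3$--cocycle $\phi$ for $\X$.
Then $\tK{\tau}_{orb}(\wedge\X)$ carries an associative product
$$\alpha\star\beta=e_{12*}\big(e_1^*\alpha\cdot e_2^*\beta\cdot e_K(E)\big),$$
where $E$ is the Chen--Ruan obstruction bundle and the twists are matched by a
cochain determined by $\phi$. For $\X=[*/G]$ this is the twisted Pontryagin
product, and the same formula in cohomology is the orbifold cohomology product.
\end{Th}

The difficulty is that fixed point sets do not meet transversely. In
\cite{ARZ} the bundle $E$ is the cokernel of a $\bar\partial$--operator, and
associativity is deduced from a gluing formula of \cite{CR} and a clean
intersection formula. The gluing has since been replaced by calculations with
ages. This was done by Chen--Hu \cite{CH} for abelian orbifolds, by
Jarvis--Kaufmann--Kimura \cite{JKK} for global quotients, by
Edidin--Jarvis--Kimura \cite{EJK} for quotient stacks, and by Hepworth
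\cite{H} and Hu--Wang \cite{HW} for almost complex orbifolds. The shortest
proof that can be assembled from these sources has three geometric steps. One
needs an inequality for ages, taken from the Riemann--Roch formula or from work
of Falbel and Wentworth \cite{FW}. One then proves an identity between four
pull-backs of $E$ and two excess bundles. Finally one needs the calculus of
push-forward maps: functoriality, the projection formula and the excess
intersection formula.

Our first observation is that $E$ can simply be written down. If $g,h$ are
local symmetries acting on a tangent space $V$, put
$$W(g,h)=\bigoplus_{0<t\le 1}V^{gh^t}/V^{g,h},$$
where $h^t$ is obtained by multiplying the eigenvalue angles of $h$ by $t$. The
term $t=1$ is the normal space to $V^{g,h}$ in $V^{gh}$, and the other terms
form the obstruction space. The eigenvalues of $gh^t$ move counterclockwise,
and counting their passages through $1$ gives
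$$\dim W(g,h)=\age(g)+\age(h)-\age(gh).$$
The inequality for ages follows at once. This answers both parts of
\cite[Question 8]{H}, which asks for an elementary proof of that inequality and
an elementary description of the obstruction space.

Our second observation is that the two parts of $W$ are best kept together. The
product is then multiplication by the Koszul class of one section of $W$,
followed by summation over the sheets of a local diffeomorphism. Such
operations compose without any question of transversality. Each triple product
is again of this form, and we evaluate it by rescaling the section. No excess
bundle occurs, and nothing about the push-forward along an immersion is used
except its definition. Riemann surfaces play no part in the construction or in
the proof of associativity. We quote the rank formula of \cite{CR} only to
recognize our bundle as theirs.

Several of the tools are borrowed. Lemma \ref{schur} is Hepworth's observation
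\cite{H} (compare \cite{JKK}). The count in Lemma \ref{count} is a spectral
flow argument of a standard kind, although the formula for $W$ appears to be
new. The rescaling in Lemma \ref{rescale} is the classical argument which
underlies Quillen's clean intersection formula \cite{Q}, and composition by
fibered products is the method of correspondences \cite{CS}. The cocycle
identities of Section 4 go back to \cite{DPR} for finite groups. For groupoids
they are due to Tu and Xu \cite{TX}, who use them to construct a product in
which no obstruction bundle enters.

Throughout, $\X$ is presented by an orbifold groupoid $\G$ on which $\phi$ is
defined; it need not be effective or a global quotient. Our $K$--theory is
integral and $\Z/2$--graded, and the proof covers both degrees.

\section{Preliminaries on Orbifolds and Sectors}

We refer to \cite{ALR} for the language of orbifold groupoids. Maps are
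orbifold homomorphisms, and fibered products are groupoid fibered products. A
map is \emph{representable} if it is injective on isotropy groups. We call it
\emph{\'etale} if it is representable and a local diffeomorphism in charts.

Fix an invariant Hermitian metric on $\G$. Arrows, and the linear maps they
induce, are composed from left to right. Thus the isotropy group $G_x$ acts
unitarily on the right of $V=T_xG_0$. We write $V^{g_1,\dots,g_n}$ for the
subspace fixed by all the $g_i$.

\begin{dfn}
The groupoid of $n$--sectors $\G^n$ has as objects the $n$--tuples
$(g_1,\dots,g_n)$ of elements of a common isotropy group. An arrow $u$ of $\G$
carries such a tuple to $(u^{-1}g_1u,\dots,u^{-1}g_nu)$. The inertia groupoid
is $\wedge\G=\G^1$.
\end{dfn}

Over a chart $D\rtimes H$, with $H$ finite, $\G^n$ is
$(\bigsqcup D^{g_1,\dots,g_n})\rtimes H$. Hence it is a compact, almost complex
orbifold with tangent spaces $V^{g_1,\dots,g_n}$. The maps $e_i$, $e_{12}$,
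$e_{123}$ to $\wedge\G$, which send a tuple to $g_i$, $g_1g_2$, $g_1g_2g_3$,
are representable almost complex immersions. We have identifications
\begin{equation}\label{triple}
\G^2\times_{e_{12},e_1}\G^2\;\simeq\;\G^3\;\simeq\;\G^2\times_{e_{12},e_2}\G^2,
\end{equation}
under which $(g,h,k)$ corresponds to $((g,h),(gh,k))$ and to $((h,k),(g,hk))$,
the connecting arrows being identities.

The relations satisfied by $g_1,\dots,g_n$ are locally constant on $\G^n$ and
invariant under conjugation. So on a component of $\G^n$ the groups
$\langle g_1,\dots,g_n\rangle$ are identified with one finite group $\Gamma$,
which acts on the bundle $T$ with fibers $V$.

\begin{lem}\label{schur}
Let $F$ be a $\mathbb C$--linear functor from finite dimensional
representations of $\Gamma$ to finite dimensional vector spaces. Then $F(T)$ is
a vector bundle on the component, and its isomorphism class depends only on the
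function $V\mapsto\dim F(V)$.
\end{lem}

\begin{proof}
We have $T=\bigoplus_\rho\rho\otimes T_\rho$, where $\rho$ runs over the
irreducible representations and $T_\rho=\Hom_\Gamma(\rho,T)$. By linearity,
$F(T)=\bigoplus_\rho F(\rho)\otimes T_\rho$.
\end{proof}

\section{Twisted K--Theory and Koszul Classes}

A \emph{twist} on an orbifold $Y$ is a continuous $U(1)$--valued $2$--cocycle
on a presentation of $Y$; we write $U(1)$ additively. An isomorphism
$\sigma\to\sigma'$ is a $1$--cochain $\rho$ on a common refinement with
$\sigma-\sigma'=\delta\rho$. Classes in $\tK{\sigma}(Y)$ are represented by
$\sigma$--twisted equivariant families of Fredholm operators, and classes in
$\tK{\sigma}_c(Y)$ by families invertible outside a compact set. We use the
following basic facts (see \cite[\S3]{FHT}, \cite{TXL}, and \cite{ABS} for the
Koszul complex).

\begin{enumerate}
\item[(K1)] An isomorphism $\rho$ induces
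$\psi_\rho:\tK{\sigma}\cong\tK{\sigma'}$. We have
$\psi_\rho\psi_{\rho'}=\psi_{\rho+\rho'}$, and $\psi_\rho=1$ if $\rho$ is a
coboundary. There are associative products
$\tK{\sigma}\otimes\tK{\sigma'}\to\tK{\sigma+\sigma'}$, natural for maps and
for isomorphisms of twists. A product is compactly supported if one factor is,
and untwisted even classes are central.

\item[(K2)] (Homotopy invariance.) Let $r:U\to Z$ be an open disc bundle and
$\sigma$ a twist on $U$. Restriction $\tK{\sigma}(U)\to\tK{\sigma}(Z)$ is
bijective, and there is an isomorphism $r^*(\sigma|_Z)\to\sigma$ which is the
identity on $Z$.

\item[(K3)] A section $s$ of a complex vector bundle $W\to U$ has a Koszul
complex $(\Lambda^*W,s\wedge)$, exact off the zero set of $s$. If that set is
compact we get a class $\lambda(W,s)\in K^0_c(U)$, unchanged by homotopies of
$s$ with zeros in a fixed compact set. The Koszul complex of a direct sum
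$(s,s')$ is the tensor product of those of $s$ and $s'$. For $s=0$ it
represents the Euler class $e_K(W)=\Lambda^{even}W-\Lambda^{odd}W$.
\end{enumerate}

An \'etale map $p:U\to Y$ has a \emph{sum over sheets}
$$p_!:\tK{p^*\sigma}_c(U)\to\tK{\sigma}_c(Y).$$
Represent a class by a bounded family $(F_u)$ which is uniformly invertible
outside a compact set, and attach to a point $x$ of a chart of $Y$ the Fredholm
operator $\bigoplus_{u\in p^{-1}(x)}F_u$. (The underlying Hilbert spaces form a
continuous field, which is stabilized as in \cite{TXL}. Equivalently, $p$ can
be presented as the inclusion of an open subgroupoid, and $p_!$ is induced by
the inclusion of twisted $C^*$--algebras.) For an open embedding this is
extension by zero. So a family invertible outside a compact subset of an open
set is the extension of its restriction; we refer to this as excision.

Clearly $p_!$ commutes with isomorphisms of twists on $Y$, and
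$(pq)_!=p_!q_!$. Next let $f:U'\to Y$ be any map, and let $a,b$ be the
projections of $U\times_YU'$ to $U,U'$. Then $b$ is \'etale and $(a,b)$ is
proper. For compactly supported classes $y$ on $U$ and $z$ on $U'$ we have
\begin{equation}\label{distr}
f^*(p_!y)\cdot z=b_!(a^*y\cdot b^*z),\qquad
z\cdot f^*(p_!y)=b_!(b^*z\cdot a^*y).
\end{equation}
This is just the distributive law. Over $u'\in U'$, both sides are the sum over
$u\in p^{-1}(f(u'))$ of the tensor products of the operators $y_u$ and
$z_{u'}$.

Now let $m:Z\to Y$ be a representable almost complex immersion of compact
orbifolds, with normal bundle $N$, and suppose that $Y$ has a Hermitian metric.
For small $\varepsilon$, the exponential map $p:N_\varepsilon\to Y$ on the
$\varepsilon$--disc bundle is \'etale. Let $r:N_\varepsilon\to Z$ be the
projection, and let $v$ be the tautological section of $r^*N$.

\begin{dfn}\label{push}
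For $x\in\tK{m^*\sigma}(Z)$, let $\tilde x\in\tK{p^*\sigma}(N_\varepsilon)$ be
the unique class which restricts to $x$. We put
$$m_*x=p_!\big(\tilde x\cdot\lambda(r^*N,v)\big)\in\tK{\sigma}(Y).$$
\end{dfn}

By excision this does not depend on $\varepsilon$. It is the usual push-forward
(see \cite{CW}, \cite{ARZ}), that is, the Thom map followed by extension from a
tubular neighborhood.

\begin{lem}\label{rescale}
Let $P:U\to Y$ be \'etale, with $Y$ as above, and give $U$ the induced almost
complex structure. Let $s$ be a smooth section of a complex vector bundle
$W\to U$ whose zero set is a compact suborbifold $Z$. Suppose that
$ds:TU|_Z\to W|_Z$ is complex linear with kernel $TZ$, and let $Q$ be its
cokernel. Then for every $x\in\tK{P^*\sigma}(U)$,
$$P_!\big(x\cdot\lambda(W,s)\big)=(P|_Z)_*\big(x|_Z\cdot e_K(Q)\big).$$
\end{lem}

\begin{proof}
Pull the metric back to $U$. For small $\varepsilon$ the exponential map of $U$
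is an open embedding $j:N_\varepsilon\to U$, and $Pj=p$ because $P$ is a local
isometry. By excision we may assume that $U=N_\varepsilon$ and $P=p$. Radial
parallel transport identifies $W$ with $r^*(W|_Z)$. The sections
$s_t(v)=s(tv)/t$, for $0<t\le1$, extend continuously to $t=0$ by
$s_0(v)=ds(v)$, and each of them vanishes exactly on $Z$. As $ds$ embeds $N$ in
$W|_Z$, we can write $W|_Z=N\oplus Q$ and $s_0=(v,0)$. By (K3),
$$\lambda(W,s)=r^*e_K(Q)\cdot\lambda(r^*N,v).$$
Since $x\cdot r^*e_K(Q)$ restricts to $x|_Z\cdot e_K(Q)$, the formula is now
Definition \ref{push}.
\end{proof}

\section{The Inverse Transgression and Shuffles}

Let $\phi$ be a $3$--cocycle on $\G$. For $n+l=3$ we define an $l$--cochain
$\phi_{n,l}$ on $\G^n$ by summing $\phi$, with signs, over the shuffles of the
loops $g_1,\dots,g_n$ with the arrows $u_1,\dots,u_l$. A loop is conjugated by
the arrows that precede it. Thus $\phi_{0,3}=\phi$ and, with each prime
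denoting one conjugation,
\begin{align*}
\phi_{1,2}(g;u_1,u_2)&=\phi(g,u_1,u_2)-\phi(u_1,g',u_2)+\phi(u_1,u_2,g''),\\
\phi_{2,1}(g,h;u)&=\phi(g,h,u)-\phi(g,u,h')+\phi(u,g',h'),\\
\phi_{3,0}(g,h,k)&=\phi(g,h,k).
\end{align*}
The \emph{inverse transgression} is $\tau=\theta(\phi)=\phi_{1,2}$. We put
$\mu=-\phi_{2,1}$, which up to sign is the cochain $\mu(\phi)$ of \cite{ARZ}.
On $\G^3$ we consider the $1$--cochains
$$\mu_L=\mu(g,h)+\mu(gh,k),\qquad \mu_R=\mu(h,k)+\mu(g,hk).$$

\begin{lem}\label{cocycle}
We have $\delta\tau=0$,\quad
$\delta\mu=e_1^*\tau+e_2^*\tau-e_{12}^*\tau$,\quad and\quad
$\mu_L-\mu_R=\delta\phi_{3,0}$.
\end{lem}

\begin{proof}
Take $n+l=4$. The arrows $u_j$ and the conjugates of the $g_i$ form a
commutative grid in $\G$, that is, a map from $\Delta^n\times\Delta^l$ to the
nerve. The signed shuffles are the simplices of the standard triangulation of
this product. The cocycle $\phi$ vanishes on its boundary
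$\partial\Delta^n\times\Delta^l+(-1)^n\Delta^n\times\partial\Delta^l$, so
$$\partial\phi_{n-1,l}+(-1)^n\delta\phi_{n,l-1}=0,$$
where
$$(\partial c)(g_1,\dots,g_n)=c(g_2,\dots,g_n)-c(g_1g_2,\dots,g_n)+\dots
+(-1)^nc(g_1,\dots,g_{n-1}).$$
Since $\partial\phi_{0,3}=0$, the cases $n=1,2,3$ are the three assertions.
\end{proof}

\section{The Obstruction Bundle}

A unitary operator $h$ on a Hermitian vector space $V$ can be written uniquely
as $e^{2\pi iA}$, with $A$ Hermitian and with spectrum in $[0,1)$. We put
$\age(h)=\operatorname{tr}A$ and $h^t=e^{2\pi itA}$.

\begin{dfn}
For unitary operators $g,h$ on $V$, let
$$E(g,h)=\bigoplus_{0<t<1}V^{gh^t}/V^{g,h},\qquad N(g,h)=V^{gh}/V^{g,h},$$
and let $W(g,h)=N(g,h)\oplus E(g,h)$.
\end{dfn}

\begin{lem}\label{count}
$\dim W(g,h)=\age(g)+\age(h)-\age(gh)$.
\end{lem}

\begin{proof}
Passing to the orthogonal complement of $V^{g,h}$ changes neither side, so
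assume $V^{g,h}=0$. By Rellich's theorem, a real analytic path of unitary
operators has an orthonormal basis of eigenvectors which is analytic in the
parameter \cite[Ch.~II, Theorem 1.10 and \S6.2]{K}. So we can write
$$v_j(t)\,gh^t=e^{2\pi i\omega_j(t)}v_j(t),\qquad 0\le\omega_j(0)<1.$$
Differentiating, and taking the inner product with $v_jgh^t$, gives
$$\omega_j'=\langle v_jA,v_j\rangle\ge0.$$
If $\omega_j(t)\in\Z$ then $\omega_j'(t)>0$. For otherwise $v_jA=0$, so that
$v_j$ is fixed by $h$, by $h^t$ and by $gh^t$, hence lies in $V^{g,h}=0$.
Therefore $\omega_j(t)$ is an integer for exactly $\lfloor\omega_j(1)\rfloor$
values of $t\in(0,1]$, and
$$\dim W(g,h)=\sum_j\lfloor\omega_j(1)\rfloor=\sum_j\omega_j(1)-\age(gh).$$
Finally $\sum_j\omega_j'=\operatorname{tr}A$, so
$\sum_j\omega_j(1)=\age(g)+\age(h)$.
\end{proof}

\begin{example}
Let $V$ be a line, with $g=e^{2\pi ic}$ and $h=e^{2\pi id}$, where
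$0\le c,d<1$. Then $N=V$ if $c+d=1$, and $E\cong V$ if $c+d>1$; otherwise they
vanish. This is the rule of \cite{CH}. For the standard generators of the
quaternion group acting on $\mathbb C^2$, the eigenvalues of $gh^t$ are
$\pm ie^{\pi it}$, so $E$ is the line fixed by $gh^{1/2}$.
\end{example}

An equivariant map between representations of a finite group
$\Gamma=\langle g,h\rangle$ commutes with $g$ and with $h^t$. So $E$, $N$ and
$W$ are linear functors of $V$, and by Lemma \ref{schur} they define vector
bundles on $\G^2$. Note that $N$ is the normal bundle of $e_{12}$.

\begin{prop}\label{same}
The bundle $E$ is isomorphic to the Chen--Ruan obstruction bundle.
\end{prop}

\begin{proof}
On a component of $\G^2$ the latter is $(H^{0,1}(\Sigma)\otimes T)^\Gamma$,
where $\Sigma$ is the $\Gamma$--cover of the sphere branched at three points
with monodromies $g,h,(gh)^{-1}$. The rank formula of Chen and Ruan
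(\cite[Theorem 4.1.5]{CR}; see the proof of \cite[Theorem 2]{H}) states that
for every representation $V$,
$$\dim(H^{0,1}(\Sigma)\otimes V)^\Gamma
=\age(g)+\age(h)-\age(gh)-\dim V^{gh}+\dim V^{g,h}.$$
By Lemma \ref{count} this is $\dim E(g,h)$, and Lemma \ref{schur} applies.
\end{proof}

\section{The Stringy Product}

By Lemma \ref{cocycle}, $\mu$ is an isomorphism
$e_1^*\tau+e_2^*\tau\to e_{12}^*\tau$ of twists on $\G^2$.

\begin{dfn}\label{product}
For $\alpha,\beta\in\tK{\tau}(\wedge\G)$ we put
$$\alpha\star\beta=e_{12*}\big(\psi_\mu(e_1^*\alpha\cdot e_2^*\beta)\cdot
e_K(E)\big)\in\tK{\tau}(\wedge\G).$$
\end{dfn}

By Proposition \ref{same} this is the product of \cite{ARZ}. The same
proposition shows that, with ordinary cohomology and the ordinary Euler class,
the formula defines the Chen--Ruan product. If $\X=[*/G]$ then $V=0$, so
$e_K(E)=1$ and $e_{12*}$ is the sum over sheets. Hence
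$$(\alpha\star\beta)_k=\bigoplus_{gh=k}\alpha_g\otimes\beta_h,$$
with the action of $G$ corrected by the phases $\mu$. This is the twisted
Pontryagin product. Of Theorem \ref{main}, only associativity remains.

We first rewrite the product. Let $U=N_\varepsilon$ be a small normal disc
bundle of $e_{12}$, with projection $r:U\to\G^2$ and \'etale exponential map
$p:U\to\wedge\G$. Put $f_i=e_ir$. We write $W$ also for
$r^*W=r^*N\oplus r^*E$, and put $s=(v,0)$ and $\lambda=\lambda(W,s)$. By (K2),
$\mu$ extends to an isomorphism $f_1^*\tau+f_2^*\tau\to p^*\tau$ on $U$. Let
$\kappa$ be the induced map in $K$--theory. Since
$\lambda=r^*e_K(E)\cdot\lambda(r^*N,v)$, Definition \ref{product} reads
\begin{equation}\label{koszul}
\alpha\star\beta=p_!\big(\kappa(f_1^*\alpha\cdot f_2^*\beta)\cdot\lambda\big).
\end{equation}
At a point $(g,h)$ of the zero section, $dp$ identifies $TU$ with $V^{gh}$.
Then $dr$ is the orthogonal projection onto $V^{g,h}$, and $ds$ is the quotient
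map onto $N(g,h)\subset W(g,h)$.

\begin{Th}
For all $\alpha,\beta,\gamma\in\tK{\tau}(\wedge\G)$ we have
$(\alpha\star\beta)\star\gamma=\alpha\star(\beta\star\gamma)$.
\end{Th}

\begin{proof}
Let $U_L=U\times_{p,f_1}U$, with projections $a$ and $b$, so that $pa=f_1b$ and
$P=pb$ is \'etale. We apply \eqref{koszul} twice, and then \eqref{distr} with
$f=f_1$, $y=\kappa(f_1^*\alpha\cdot f_2^*\beta)\cdot\lambda$ and
$z=f_2^*\gamma\cdot\lambda$. This gives
$$(\alpha\star\beta)\star\gamma
=p_!\,\kappa\big(f_1^*(p_!y)\cdot z\big)
=P_!\big(x_L\cdot\lambda(a^*W\oplus b^*W,s_L)\big),$$
where $s_L=(a^*s,b^*s)$ and
$$x_L=(b^*\kappa)\big(a^*(\kappa(f_1^*\alpha\cdot f_2^*\beta))\cdot
b^*f_2^*\gamma\big).$$
By \eqref{triple}, the zero set of $s_L$ is $\G^3$. On it $P$ restricts to the
immersion $e_{123}$, and $x_L$ restricts to
$\psi_{\mu_L}(e_1^*\alpha\cdot e_2^*\beta\cdot e_3^*\gamma)$.

Let $\pi$ be the orthogonal projection of $V$ onto $V^{gh,k}$. The tangent
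space of $U_L$ at $(g,h,k)$ consists of the pairs $(\pi w,w)$ with
$w\in V^{ghk}$, and $dP$ identifies it with $V^{ghk}$. Therefore
$$ds_L:V^{ghk}\to W(g,h)\oplus W(gh,k),\qquad
w\mapsto(\pi w\bmod V^{g,h},\ w\bmod V^{gh,k}).$$
This map is complex linear, and its kernel is
$V^{gh,k}\cap V^{g,h}=V^{g,h,k}$, the tangent space of $\G^3$. If $Q_L$ is its
cokernel, Lemma \ref{rescale} yields
\begin{equation}\label{left}
(\alpha\star\beta)\star\gamma=e_{123*}\big(\psi_{\mu_L}
(e_1^*\alpha\cdot e_2^*\beta\cdot e_3^*\gamma)\cdot e_K(Q_L)\big).
\end{equation}

For the other bracketing we use $U\times_{p,f_2}U$ and the second halves of
\eqref{triple} and \eqref{distr}. The same computation gives
\begin{equation}\label{right}
\alpha\star(\beta\star\gamma)=e_{123*}\big(\psi_{\mu_R}
(e_1^*\alpha\cdot e_2^*\beta\cdot e_3^*\gamma)\cdot e_K(Q_R)\big).
\end{equation}
Here $Q_R$ is the cokernel of
$$V^{ghk}\to W(h,k)\oplus W(g,hk),\qquad
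w\mapsto(\pi'w\bmod V^{h,k},\ w\bmod V^{g,hk}),$$
where $\pi'$ is the orthogonal projection onto $V^{g,hk}$; the kernel is again
$V^{g,h,k}$.

The projections $\pi$ and $\pi'$ are averages over subgroups of
$\Gamma=\langle g,h,k\rangle$, so $Q_L$ and $Q_R$ are linear functors of the
representation $V$. By Lemma \ref{count}, each has dimension
$$\age(g)+\age(h)+\age(k)-\age(ghk)-\dim V^{ghk}+\dim V^{g,h,k}.$$
Hence $Q_L\cong Q_R$ by Lemma \ref{schur}. By Lemma \ref{cocycle} and (K1),
$\psi_{\mu_L}=\psi_{\mu_R}$. So \eqref{left} and \eqref{right} agree, and
Theorem \ref{main} is proved.
\end{proof}

\end{document}
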